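# Karoubi's regulator and the Bloch–Kato exponential for all p-adic Banach algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huber and Kings proved that the étale regulator on the K-theory of the integers of a local field is the Bloch–Kato exponential of the $p$-adic Borel regulator. Tamme extended this to smooth projective schemes over such rings. We prove the corresponding formula for every commutative Banach $\mathbb Q_p$-algebra and every separated rigid space. In particular it holds for proper varieties with arbitrary reduction and arbitrary singularities. We also show that Karoubi's construction of relative and topological K-theory, applied to pro-étale cohomology, produces exactly the fundamental exact sequence of $p$-adic Hodge theory.

## 1. Introduction

### 1.1. Previous results

Let $K/\mathbb Q_p$ be finite. Huber and Kings [HK, Theorem 1.3.2] constructed a $p$-adic Borel regulator $b_p:K_{2n-1}(\mathcal O_K)\to K$. They proved that $\exp_{\rm BK}\circ b_p$ is Soulé's étale regulator. Tamme [T1] identified $b_p$, up to a factor $\pm(n-1)!$, with Karoubi's relative Chern character [Ka].

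The strongest generalisation I know is also due to Tamme [T2]. Let $\mathcal X$ be **smooth and projective over $\mathcal O_K$**. Then the étale regulator
$$K_i^{\rm rel}(\mathcal X)\to H^1\big(K,H^{2n-i-1}(\mathcal X_{\bar K},\mathbb Q_p(n))\big)$$
is the Bloch–Kato exponential of the relative Chern character. The proof uses rigid syntomic cohomology and needs good reduction. The introduction of [T2] records Besser's proposal to use Karoubi's character of the generic fibre as a model-independent replacement for the syntomic regulator.

There are related results of a different form. Nekovář and Nizioł [NN] factor the étale regulator of any variety through a syntomic cohomology whose de Rham boundary map gives $\exp_{\rm BK}$. For integral models, fibre squares relating $p$-adic K-theory or syntomic cohomology to cyclic or de Rham theory are constructed in [Be2], [AMMN], [FKM] and [BLMP], and [FKM] treats the inverse of $\exp_{\rm BK}$. To my knowledge these papers do not contain the theorems below, and we do not use them.

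### 1.2. New results

From now on a *$p$-adic field* is a complete discretely valued extension of $\mathbb Q_p$ with perfect residue field. Let $\mathrm{Ban}$ be the category of commutative Banach $\mathbb Q_p$-algebras.

Radii $r$ lie in $p^{\mathbb Q}$ and satisfy $r>1$. Write $A\langle z\rangle_r$ for the ring of power series over $A$ converging on the closed disc of radius $r$, and put
$$A\langle\Delta^d\rangle_r=A\langle z_0,\dots,z_d\rangle_r/(z_0+\dots+z_d-1)\cong A\langle z_1,\dots,z_d\rangle_r .$$
For a functor $P$ from $\mathrm{Ban}$ to pointed spaces or to complexes, define
$$P^{\rm top}(A)=\operatorname*{colim}_{r\downarrow1}\big|P(A\langle\Delta^\bullet\rangle_r)\big|,\qquad P^{\rm rel}=\operatorname{fib}(P\to P^{\rm top}).$$

For $\mathbf K(A)=B\mathrm{GL}(A)^+$ this gives Karoubi's topological and relative K-theory, with overconvergent simplices as in [T2]. For a separated rigid space $X$, we sheafify the three functors on the affinoid opens of $X$ and take homotopy groups of global sections. In both cases there is a long exact sequence
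$$\cdots\to K_i^{\rm rel}\to K_i\to K_i^{\rm top}\to\cdots.$$
Since $K_0$ sheafifies to $\mathbb Z$, Quillen's $K_i$ of a variety maps to $K_i$ of its analytification for $i\ge1$.

Write $R\Gamma(A,-)$ for the cohomology of the diamond $\operatorname{Spd}A$ (see §2). It carries the fundamental exact sequence
$$0\to\mathbb Q_p\to\mathbb B_e\to\mathbb B_{\rm dR}/\mathbb B_{\rm dR}^+\to0.\tag{1}$$

**Theorem A.** *Let $A\in\mathrm{Ban}$, let $V$ be a $\mathbb Q_p$-local system on $\operatorname{Spd}A$, and let $E_V=R\Gamma(-,V)$, a functor on Banach $A$-algebras. The fibre sequence $E_V^{\rm rel}\to E_V\to E_V^{\rm top}$ is canonically equivalent to the sequence induced by (1):*
$$R\Gamma(-,V\otimes\mathbb B_{\rm dR}/\mathbb B^+_{\rm dR})[-1]\to R\Gamma(-,V)\to R\Gamma(-,V\otimes\mathbb B_e).$$

So for a de Rham representation $V$ over a $p$-adic field $K$, the Bloch–Kato exponential is the canonical map $H^1(E_V^{\rm rel}(K))\to H^1(K,V)$. The subgroup $H^1_e(K,V)$ consists exactly of the classes that vanish in $E_V^{\rm top}$.

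Let $\mathrm{dR}(A)$ be the Hodge-completed analytic derived de Rham complex. For a smooth affinoid over a $p$-adic field it is the usual de Rham complex. The period map and the connecting map of (1) give
$$\exp:\ \mathrm{dR}(A)/F^n\to R\Gamma(A,\mathbb B_{\rm dR}/\mathrm{Fil}^n)\to R\Gamma(A,\mathbb Q_p(n))[1].$$
In §5 we define the relative Chern character $\mathrm{ch}_n^{\rm rel}$ by Tamme's recipe. Its definition involves only de Rham cohomology.

**Theorem B.** *Let $X$ be a commutative Banach $\mathbb Q_p$-algebra, or a separated rigid space over any complete extension of $\mathbb Q_p$. For all $n,i\geq1$ the following square commutes:*
$$\begin{array}{ccc}
K_i^{\rm rel}(X)&\longrightarrow&K_i(X)\\
\big\downarrow{\scriptstyle \mathrm{ch}_n^{\rm rel}}&&\big\downarrow{\scriptstyle \mathrm{ch}_n^{\rm et}}\\
H^{2n-i-1}(X,\mathrm{dR}/F^n)&\xrightarrow{\ \exp\ }&H^{2n-i}(X,\mathbb Q_p(n)).
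\end{array}$$

For a representation $V$ of $G_K$ put $t_V=(V\otimes B_{\rm dR}/B_{\rm dR}^+)^{G_K}$. This is $D_{\rm dR}(V)/\mathrm{Fil}^0$ if $V$ is de Rham. The map $\exp_{\rm BK}:t_V\to H^1(K,V)$ is the connecting map of (1) [BK, §3].

**Theorem C.** *Let $X$ be any proper rigid space over a $p$-adic field $K$, and let $C=\widehat{\bar K}$. For $n,i\ge1$ put $m=2n-i-1$ and $V=H^m(X_C,\mathbb Q_p(n))$. For $x\in K_i^{\rm rel}(X)$, the class $\mathrm{ch}_n^{\rm et}(x)$ vanishes on $X_C$. Its Hochschild–Serre class $r_p(x)\in H^1(K,V)$ satisfies*
$$r_p(x)=\pm\exp_{\rm BK}\big(\mathrm{per}(\mathrm{ch}_n^{\rm rel}(x))\big).$$
*The sign depends only on $m$ and on sign conventions. Here $\mathrm{per}:H^m(X,\mathrm{dR}/F^n)\to t_V$ is the period map. If $X$ is smooth, it is the de Rham comparison isomorphism $H^m_{\rm dR}(X/K)/F^n\cong t_V$.*

**Corollary D.** *Let $\mathcal X$ be any proper flat $\mathcal O_K$-scheme, with special fibre $\mathcal X_k$ and rigid generic fibre $X$. Let $n,i\ge1$.*

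1. *There is a natural map $K_i(\mathcal X,\mathcal X_k)\to K_i^{\rm rel}(X)$ over $K_i(X)$. So Theorem C computes the étale regulator on $K_i(\mathcal X,\mathcal X_k)$.*
2. *If $k$ is finite and $\dim\mathcal X_k\le1$, the relative Chern character induces $b:K_i(\mathcal X)\to t_V$, and $r_p=\pm\exp_{\rm BK}\circ b$ on all of $K_i(\mathcal X)$.*
3. *For every closed subfield $L\subset\mathbb C_p$, the relative Chern character induces $b:K_{2n-1}(\mathcal O_L)\to(B_{\rm dR}^+/\mathrm{Fil}^n)^{G_L}$. The étale regulator to $H^1(L,\mathbb Q_p(n))$ is $b$ followed by the connecting map of (1).*

Tamme's theorem is the case of the first part where $\mathcal X$ is smooth and projective and $k$ is finite. The Huber–Kings theorem is the case $\mathcal X=\operatorname{Spec}\mathcal O_K$, after the change of normalisation in [T2, Corollary 5.21].

Theorem C removes good reduction, smoothness, projectivity, algebraicity and finiteness of the residue field. Theorem B also removes properness and all finiteness conditions, and it is an identity in absolute cohomology. As in the earlier theorems, the coefficients are $\mathbb Q_p$; no integral refinement is claimed.

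## 2. Conventions and quoted results

Limits, colimits and fibres are homotopical. We fix a suitable cardinal bound on all rings. We identify $\operatorname{fib}(P\to Q)$ with $(Q/P)[-1]$, and normalise connecting maps by the projection $\operatorname{fib}(P\to Q)\to P$.

Fix a compatible system $\varepsilon$ of primitive $p$-power roots of unity in $\mathbb C_p$. Put $q=[\varepsilon]$ and $t=\log q$. The map $\varepsilon\mapsto t$ identifies $\mathbb B_{\rm dR}^+(n)$ with $\mathrm{Fil}^n=\mathrm{Fil}^n\mathbb B_{\rm dR}$.

We work on the v-site of affinoid perfectoid spaces $S=\operatorname{Spa}(R,R^+)$ over $\mathbb Q_p$. The sheaf $\operatorname{Spd}A$ sends $S$ to $\operatorname{Hom}_{\rm cont}(A,R)$. It is the diamond of $A$ with its smallest ring of integral elements. The functor $\operatorname{Spd}$ takes completed tensor products to products.

We use the following known facts.

**(F1) Diamonds** [S3, §§8, 14, 15]. The diamond $\operatorname{Spd}A$ is spatial. In particular it is quasicompact and quasiseparated, so its cohomology commutes with filtered colimits. For the sheaves used here, $R\Gamma(A,-)$ is pro-étale cohomology if $A$ is affinoid, and continuous Galois cohomology if $A$ is a complete valued field.

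**(F2) Period sheaves** [S1, §6], [FS, §II.2], [Bos, §4]. For $S$ over $\mathbb C_p$ and $I=[a,b]$, let $\mathbb B_I(S)$ be the Banach ring of functions on the locus
$$0<|[p^\flat]|^b\le|p|\le|[p^\flat]|^a$$
in $\operatorname{Spa}W(R^{\flat+})$. The sheaves $\mathbb B_I$, $\mathrm{Fil}^j$ and $\mathrm{gr}^j=\widehat{\mathcal O}(j)$ have no higher cohomology on affinoid perfectoids. Their sections depend only on $R$. The sequence (1) is exact. Over $\mathbb C_p$, so is
$$0\to\mathbb B_e\to\mathbb B_{[1,p]}[1/t]\xrightarrow{\varphi-1}\mathbb B_{[p,p]}[1/t]\to0.\tag{2}$$

**(F3) Poincaré lemma** [S1, Corollary 6.13, Proposition 6.16]. Let $Y$ be smooth over a $p$-adic field, with projection $\nu:Y_{\rm proet}\to Y_{\rm et}$. The complex $\mathcal O\mathbb B_{\rm dR}\otimes\Omega_Y^\bullet$ is a filtered resolution of $\mathbb B_{\rm dR}$. The sheaf $R^a\nu_*\mathrm{gr}^j\mathcal O\mathbb B_{\rm dR}$ is naturally $\mathcal O_Y$ for $j=0$ and $a\in\{0,1\}$, and is zero otherwise.

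Consequently the cone of $\Omega_Y^{\ge n}\to R\nu_*\mathrm{Fil}^n$ has a natural complete filtration with graded pieces
$$\Omega_Y^j[-j-1],\qquad j\ge n.\tag{3}$$

**(F4) Derived de Rham cohomology** [GL, §§3–4], building on [Be1], [Bh]. Define
$$\mathrm{dR}(A)/F^m=\operatorname*{colim}_{A_0}\ (L\Omega_{A_0/\mathbb Z}/F^m)^\wedge_p[1/p],\qquad \mathrm{dR}(A)=\lim_m\mathrm{dR}(A)/F^m,$$
where $A_0$ runs over the open bounded subrings of $A$. For algebras over a $p$-adic field $K$ one may replace $\mathbb Z$ by $\mathcal O_K$, since a power of $p$ kills $(L_{\mathcal O_K/\mathbb Z})^\wedge_p$.

For smooth affinoid $K$-algebras, $\mathrm{dR}(A)=\Omega^\bullet_{A/K}$. For perfectoid $R$, $\mathrm{dR}(R)=\mathbb B_{\rm dR}^+(R)$. Both identifications respect filtrations. Taking the limit over all $S\to\operatorname{Spd}A$ gives a multiplicative filtered map
$$\mathrm{per}:\mathrm{dR}(A)\to R\Gamma(A,\mathbb B^+_{\rm dR}).$$
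For smooth affinoids this is the map in (F3): Guo and Li identify the Poincaré resolution with the complex given by the Katz–Oda filtration.

**(F5) Primitive comparison** [S1, Theorems 5.1, 8.4, 8.8], [S2, Theorem 3.17]. Let $f:X\to\operatorname{Spa}K$ be proper, possibly singular, over a $p$-adic field. On the pro-étale site of $\operatorname{Spa}K$, the sheaves $R^jf_*\mathbb Q_p$ are the finite-dimensional representations $H^j(X_C,\mathbb Q_p)$. Moreover $Rf_*\mathbb Q_p\otimes\widehat{\mathcal O}\simeq Rf_*\widehat{\mathcal O}$.

If $X$ is smooth, its Hodge–de Rham spectral sequence degenerates. In that case the de Rham comparison isomorphism is obtained by combining this equivalence with (F3).

## 3. Disc invariance and the proof of Theorem A

Let $(M_r)$ be a system of abelian groups or sheaves, with maps $M_{r'}\to M_r$ for $r<r'$. Call it *null* if all these maps vanish. Null systems are closed under subquotients. They are closed under extensions because between any two radii there is a third.

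For the cohomology of a disc, write $\widetilde H^j$ for the kernel of restriction to $z=0$. Call a functor $P$ to complexes *disc-invariant* if the systems $\widetilde H^j(P(A\langle z\rangle_r))$ are null for all $A$ and $j$.

**Lemma 3.1.** *If $P$ is disc-invariant, then $P\to P^{\rm top}$ is an equivalence.*

*Proof.* Take a cohomology class on a polydisc of radius $r'$ over $A$, and shrink the coordinates to radius $r<r'$ one at a time. At each step the class becomes a pullback from the remaining coordinates. So on the polydisc of radius $r$ it comes from $A$. Pullback from $A$ is injective, because there is a section. Hence
$$P(A)\simeq\operatorname*{colim}_rP(A\langle\Delta^d\rangle_r)$$
for each $d$. Now take realisations. ∎

For smooth overconvergent varieties over $\mathbb C_p$, homotopy invariance of closely related period cohomologies is due to Le Bras [LB]. We need it over an arbitrary base. The proof below places a circle between two discs and uses the Faltings–Scholze computation of the cohomology of a torus.

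Put $D_r=\operatorname{Spd}\mathbb Q_p\langle z\rangle_r$.

**Lemma 3.2.** *Let $S=\operatorname{Spa}(R,R^+)$ be affinoid perfectoid over $\mathbb C_p$. Let $\mathcal M$ be $\mathbb B_I$ or $\mathbb B_{\rm dR}^+$, and let $r<r'$. For every $j$, the image of*
$$\widetilde H^j(S\times D_{r'},\mathcal M)\to\widetilde H^j(S\times D_r,\mathcal M)$$
*is killed by $t$.*

*Proof.* Choose $c\in\mathbb C_p$ with $|c|=r'$, and put $T=1-z/c$. Then
$$D:=S\times D_r=\{|T-1|\le r/r'\}\ \subset\ Z:=\{|T|=1\}\ \subset\ \{|T|\le1\}=S\times D_{r'}.$$
It suffices to treat restriction from $Z$ to $D$.

Extracting all $p$-power roots of $T$ gives $\mathbb Z_p(1)$-torsors $\widetilde Z\to Z$ and $\widetilde D\to D$. Both total spaces are affinoid perfectoid. Their rings are $R\langle T^{\pm1/p^\infty}\rangle$ and a rational localisation of it. Let $\gamma$ be the generator $\varepsilon$ of $\mathbb Z_p(1)$. By (F2) and the Cartan–Leray spectral sequence, the cohomology of $Z$ is computed by
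$$\mathcal M(\widetilde Z)\xrightarrow{\gamma-1}\mathcal M(\widetilde Z),$$
and similarly for $D$. In particular it vanishes in degrees $\geq2$.

Put $U=[T^\flat]$. Elements of $\mathcal M(\widetilde Z)$ have unique expansions
$$\sum_{a\in\mathbb Z[1/p]}b_aU^a,\qquad b_a\in\mathcal M(S),\quad b_a\to0,$$
and $\gamma U^a=q^aU^a$. For $\mathbb B^+_{\rm dR}$, convergence and boundedness are understood in each Banach quotient $\mathbb B_{\rm dR}^+/t^m$.

Let $\mathcal A=W(\mathcal O(\widetilde D)^{\flat\circ})$. Its image in $\mathcal M(\widetilde D)$ is bounded, and $p$ and $[p^\flat]$ are topologically nilpotent there. The element $T-1$ is topologically nilpotent on $\widetilde D$. Hence $U-1$, like $q-1$, is nilpotent in $\mathcal A/(p,[p^\flat])$. So the powers of $U-1$ and of $q-1$ tend to zero geometrically in $\mathcal M(\widetilde D)$.

For $a\ne0$ we now define $\lambda_a\in\mathcal M(S)$ with
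$$\lambda_a(q^a-1)=t,$$
and show that the elements $f_a=\lambda_a(U^a-1)$ form a bounded subset of $\mathcal M(\widetilde D)$.

*Case $a\in\mathbb Z$.* Put $\lambda_a=a^{-1}\sum_{k\ge0}(1-q^a)^k/(k+1)$. Then
$$f_a=\Big(\sum_{k\ge0}\frac{(1-q^a)^k}{k+1}\Big)\Big(\sum_{k\ge1}\binom{a-1}{k-1}\frac{(U-1)^k}{k}\Big).$$
We have $1-q^a\in(q-1)\mathcal A$, and the binomial coefficients are integers. So both factors are bounded independently of $a$.

*Case $a=u/p^s$ with $s\ge1$ and $p\nmid u$.* In the local ring $W(\mathcal O_{\mathbb C_p}^\flat)$, the element $(q^a-1)/(q^{1/p^s}-1)$ has residue $u$, so it is a unit. Thus $q^a-1$ divides $q-1$ in that ring. Put $\lambda_a=\lambda_1(q-1)/(q^a-1)$. Then $f_a$ lies in the bounded set $\lambda_1\mathcal A$.

Finally put $f_0=\log U$. For every $a$ we have $(\gamma-1)f_a=tU^a$. By boundedness, $\sum b_af_a$ converges on $\widetilde D$ whenever $b_a\to0$, and
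$$t\sum_ab_aU^a=(\gamma-1)\sum_ab_af_a .$$
This proves the lemma for $j=1$.

For $j=0$, suppose $x=\sum b_aU^a$ is invariant. Then $tb_a=\lambda_a(q^a-1)b_a=0$ for $a\neq0$. So $tx$ comes from $S$, and it is zero if $x$ vanishes at $z=0$. ∎

**Proposition 3.3.** *For $A$ and $V$ as in Theorem A, the functors $R\Gamma(-,V\otimes\mathbb B_e)$ and $R\Gamma(-,V\otimes\mathbb B_{\rm dR})$ on Banach $A$-algebras are disc-invariant.*

*Proof.* Let $S$ be as in Lemma 3.2. Cohomology of $S\times D_r$ commutes with inverting $t$. So the systems $\widetilde H^j(S\times D_r,\mathcal F)$ are null for $\mathcal F=\mathbb B_{\rm dR}$ and $\mathcal F=\mathbb B_I[1/t]$. By (2) they are also null for $\mathcal F=\mathbb B_e$.

Now let $Y=\operatorname{Spd}A'$ for a Banach $A$-algebra $A'$, with projection $\pi_r:Y\times D_r\to Y$. The spaces $S\to Y$ which admit a map to $\operatorname{Spa}\mathbb C_p$ and trivialise $V$ form a basis of the v-topology on $Y$. Hence the reduced direct images $\widetilde R^b\pi_{r*}(V\otimes\mathcal F)$ form null systems of sheaves.

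The Leray spectral sequence gives $\widetilde H^j(Y\times D_r,V\otimes\mathcal F)$ a finite filtration, natural in $r$. Its graded pieces are subquotients of the null systems $H^{j-b}(Y,\widetilde R^b\pi_{r*}(V\otimes\mathcal F))$. So this system is null as well. ∎

**Proof of Theorem A.** On functors to complexes, $P\mapsto P^{\rm top}$ preserves colimits and fibre sequences.

The simplicial ring $\mathbb Z[\Delta^\bullet]$ is contractible. Indeed, the $1$-simplex $z_1$ has faces $0$ and $1$, so $1=0$ in its graded ring of homotopy groups.

Let $M=R\Gamma(-,V\otimes\widehat{\mathcal O}(j))$. Then $M(A')$ is naturally an $A'$-module. Therefore $|M(A'\langle\Delta^\bullet\rangle_r)|$ is a module over $|\mathbb Z[\Delta^\bullet]|\simeq0$, and $M^{\rm top}=0$.

The sheaf $\mathbb B_{\rm dR}/\mathbb B_{\rm dR}^+$ is a filtered colimit of finite successive extensions of sheaves $\widehat{\mathcal O}(j)$. By (F1),
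$$R\Gamma(-,V\otimes\mathbb B_{\rm dR}/\mathbb B_{\rm dR}^+)^{\rm top}=0.$$
Together with (1), Proposition 3.3 and Lemma 3.1, this gives equivalences
$$E_V^{\rm top}\xrightarrow{\sim}R\Gamma(-,V\otimes\mathbb B_e)^{\rm top}\xleftarrow{\sim}R\Gamma(-,V\otimes\mathbb B_e).$$
Both are compatible with the maps from $E_V$. Taking fibres of those maps proves the theorem. ∎

We also need disc invariance on the de Rham side.

**Proposition 3.4.** *The functor $\mathrm{dR}$ is disc-invariant.*

*Proof.* First we show that any single $A_0$ computes the colimit in (F4). The complex $HH(A_0/\mathbb Z)^\wedge_p[1/p]$ is the continuous Hochschild complex of $A$, so it is independent of $A_0$. Its Hochschild–Kostant–Rosenberg filtration is finite on each homology group, with graded pieces
$$(\textstyle\bigwedge^jL_{A_0/\mathbb Z})^\wedge_p[1/p][j].$$
The Adams operation $\psi^2$ acts on the $j$-th piece by $2^j$. (This is [Lo, §4.5] for polynomial rings, and follows in general by simplicial resolution.) So the homology of this piece is the generalised $2^j$-eigenspace of continuous Hochschild homology. Thus all transition maps in the colimit are equivalences.

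Now write $r=p^s$ and let
$$P_r=\bigoplus_{j\ge0}\mathbb Z\,p^{\lceil js\rceil}z^j .$$
This is a finitely generated ring with $P_r[1/p]=\mathbb Z[1/p][z]$. The ring $(A_0\otimes P_r)^\wedge_p$ is open and bounded in $A\langle z\rangle_r$. Let $N_r$ be the image of $\Omega^1_{P_r}$ in $\mathbb Q[z]\,dz$. It is commensurable with $P_r\,dz$.

Consider the filtered map $L\Omega_{P_r/\mathbb Z}\to[P_r\xrightarrow{d}N_r]$. On each graded piece its cone is bounded above. Each cohomology group of that cone is a finitely generated $P_r$-module which vanishes after inverting $p$, so it is killed by a power of $p$. Such a complex becomes zero after tensoring with a bounded above complex, completing at $p$, and inverting $p$.

Put $M_m=L\Omega_{A_0/\mathbb Z}/F^m$. The filtered Künneth formula therefore identifies $\mathrm{dR}(A\langle z\rangle_r)/F^m$ with the total complex of
$$(M_m\otimes P_r)^\wedge_p[1/p]\to(M_{m-1}\otimes N_r)^\wedge_p[1/p].$$
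Passing to the limit over $m$ gives, naturally in $r$,
$$\mathrm{dR}(A\langle z\rangle_r)\simeq\lim_m\big(M_m\otimes[P_r\to N_r]\big)^\wedge_p[1/p].\tag{4}$$

For $r<r'$, the numbers $|j+1|^{-1}(r/r')^j$ are bounded. So integration, $z^jdz\mapsto z^{j+1}/(j+1)$, defines a map $(N_{r'})^\wedge_p\to(P_r)^\wedge_p$ after multiplication by a fixed power of $p$. Integration is a homotopy between restriction and evaluation at $z=0$. By (4), restriction vanishes on reduced cohomology. ∎

## 4. The universal Chern characters

Let $\mathcal Y$ be a functor from $\mathrm{Ban}$ to pointed spaces, and $P$ a functor to complexes. Write $H^m(\mathcal Y,P)$ for the group of homotopy classes of natural pointed maps $\mathcal Y\to\Omega^\infty P[m]$. Equivalently, these are classes of natural maps from the reduced chains of $\mathcal Y$ to $P[m]$. Such a class induces homomorphisms
$$\pi_i\mathcal Y(A)\to H^{m-i}(P(A)),\qquad i\ge1.$$
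When a sheaf $\mathcal F$ appears as a coefficient, it stands for $R\Gamma(-,\mathcal F)$.

Let $Y$ be a smooth affine $\mathbb Q_p$-variety, closed in an affine space. Let $Y_\rho$ be its intersection with the polydisc of radius $\rho$. Then
$$Y(A)=\operatorname*{colim}_\rho\operatorname{Hom}_{\rm cont}(\mathcal O(Y_\rho),A).$$
So, by Yoneda's lemma, natural maps from $Y$ to $P$ are computed by $\lim_\rho P(\mathcal O(Y_\rho))$.

Apply this to the powers of a linear algebraic group $G$. The cohomology of the functor $A\mapsto BG(A)$ with coefficients in $F^n\mathrm{dR}$ is then the reduced cohomology of the simplicial rigid space $B_\bullet G^{\rm an}$ with coefficients in $\Omega^{\ge n}$. With coefficients in $\mathcal F$, it is the reduced pro-étale cohomology of that space.

The next lemma is Bott's computation [Bot] in the rigid setting.

**Lemma 4.1.** *Let $\mathfrak g=\operatorname{Lie}G$. Then $H^a(B_\bullet G^{\rm an},\Omega^j)=0$ for $a<j$, and $H^j(B_\bullet G^{\rm an},\Omega^j)=(\operatorname{Sym}^j\mathfrak g^*)^G$, naturally in $G$.*

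*Proof.* All spaces here are analytic and Stein. So we must compute the cohomology of the cosimplicial vector space $\Omega^j(B_aG)$.

Write $B_aG=G^{a+1}/G$ for the diagonal right action, and trivialise the tangent bundle of $G^{a+1}$ by left translations. Let $L^a$ be the kernel of the sum map $\mathbb Q_p^{a+1}\to\mathbb Q_p$. Then $\Omega^j(B_\bullet G)$ is the diagonal of the bicosimplicial vector space
$$\big(\mathcal O(G^{a+1})\otimes\textstyle\bigwedge^j(\mathfrak g^*\otimes L^b)\big)^G .$$

The normalisation of $L^\bullet$ is $\mathbb Q_p[-1]$. So, in characteristic zero, $\bigwedge^j(\mathfrak g^*\otimes L^\bullet)$ has cohomology $\operatorname{Sym}^j\mathfrak g^*$, concentrated in degree $j$. The functor
$$W\mapsto(\mathcal O(G^{a+1})\otimes W)^G\cong\mathcal O(G^a)\otimes W$$
is exact. By the Eilenberg–Zilber theorem, the cohomology sought is that of
$$(\mathcal O(G^{\bullet+1})\otimes\operatorname{Sym}^j\mathfrak g^*)^G[-j].$$
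This complex starts in degree $j$, where its cohomology is $(\operatorname{Sym}^j\mathfrak g^*)^G$. ∎

**Lemma 4.2.** *Let $n\ge1$. The map $\mathrm{per}:H^m(BG,F^n\mathrm{dR})\to H^m(BG,\mathrm{Fil}^n)$ is bijective for $m\le2n$. Both groups vanish for $m<2n$. For $m=2n$ they are naturally $(\operatorname{Sym}^n\mathfrak g^*)^G$.*

*Proof.* Both theories vanish on a point by (F3), so reduced and unreduced cohomology agree.

By Lemma 4.1, the graded piece $\Omega^j[-j]$ has cohomology in degrees $\ge2j$. Limits preserve lower bounds on cohomological degree. So $\Omega^{\ge n+1}$ has cohomology in degrees $\geq2n+2$. This gives the assertions about $F^n\mathrm{dR}$.

In the same way, (3) shows that the cone of $\mathrm{per}$ has cohomology in degrees $\ge2n+1$. ∎

On $B\mathrm{GL}_N$ we have the usual Chern character classes
$$\mathrm{ch}_n^{\rm et}\in H^{2n}(B\mathrm{GL}_N,\mathbb Q_p(n)),\qquad\mathrm{ch}_n^{\rm dR}\in H^{2n}(B\mathrm{GL}_N,F^n\mathrm{dR}),$$
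obtained by analytifying the algebraic ones. On the diagonal torus they restrict to $\sum_jx_j^n/n!$, where $x_j$ is the first Chern class of the $j$-th coordinate character. We normalise $c_1$ so that restriction along $\Sigma\mathbb G_m\to B\mathbb G_m$ gives the Kummer class $\kappa$ of the coordinate $T$, respectively the form $d\log T$.

Algebraic étale cohomology of $B\mathrm{GL}_N$ stabilises in each degree, so $\mathrm{ch}_n^{\rm et}$ is defined on $B\mathrm{GL}$. For $P=F^n\mathrm{dR}$ and $P=\mathrm{Fil}^n$, Lemma 4.2 and the Milnor sequence give
$$H^{2n}(B\mathrm{GL},P)=\lim_NH^{2n}(B\mathrm{GL}_N,P).\tag{5}$$
So $\mathrm{ch}_n^{\rm dR}$ is also defined on $B\mathrm{GL}$. The map $B\mathrm{GL}\to\mathbf K$ is an equivalence on chains, so both classes extend uniquely to $\mathbf K$. The first induces the usual étale Chern character on K-groups.

**Proposition 4.3.** *The classes $\mathrm{ch}_n^{\rm et}$ and $\mathrm{ch}_n^{\rm dR}$ have the same image in $H^{2n}(\mathbf K,\mathrm{Fil}^n)$.*

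*Proof.* By (5) we may work on $B\mathrm{GL}_N$. An invariant polynomial on $\mathfrak{gl}_N$ is determined by its values on diagonal matrices. So by Lemma 4.2 we may restrict to the diagonal torus. Both maps to $\mathrm{Fil}^\bullet$ are multiplicative, so it remains to compare the two classes $c_1$ on $B\mathbb G_m$.

By Lemma 4.2, $H^2(B\mathbb G_m,\mathrm{Fil}^1)$ is spanned by $\mathrm{per}(c_1^{\rm dR})$. By (3), the class of $d\log T$ in $H^1(\mathbb G_m,\mathrm{Fil}^1)$ is nonzero. Hence restriction to $H^1(\mathbb G_m,\mathrm{Fil}^1)$ is injective. It suffices to show that $\kappa=d\log T$ there.

On the Kummer cover, consider the section $g=\log(T/[T^\flat])$ of $\mathrm{Fil}^1\mathcal O\mathbb B_{\rm dR}^+$. It satisfies $\nabla g=d\log T$. Replacing $T^\flat$ by $\varepsilon^aT^\flat$ changes $g$ by $-at$, so its Čech coboundary is $-\kappa$. Thus $d\log T-\kappa$ is the total coboundary of $g$ in the Čech complex of the resolution (F3). ∎

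## 5. Proof of Theorem B

Let $u:P\to Q$ be a map of functors to complexes, with $Q$ disc-invariant. A class $c\in H^m(\mathcal Y,P)$ gives a commutative square
$$\begin{array}{ccc}
\mathcal Y&\xrightarrow{\ c\ }&\Omega^\infty P[m]\\
\downarrow&&\downarrow\\
\mathcal Y^{\rm top}&\longrightarrow&\Omega^\infty Q^{\rm top}[m].
\end{array}$$
By Lemma 3.1, $Q\simeq Q^{\rm top}$. Taking vertical fibres therefore gives a class
$$c^{\rm rel}\in H^m(\mathcal Y^{\rm rel},\operatorname{fib}u).$$
It depends only on the homotopy class $c$. By construction:

- **(i)** its image in $H^m(\mathcal Y^{\rm rel},P)$ is the restriction of $c$;
- **(ii)** its formation commutes with morphisms between arrows $u$ whose targets are disc-invariant.

By Proposition 3.4, we may apply this to the arrow $F^n\mathrm{dR}\to\mathrm{dR}$, whose fibre is $(\mathrm{dR}/F^n)[-1]$.

**Definition 5.1.** The *relative Chern character* is
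$$\mathrm{ch}_n^{\rm rel}=(\mathrm{ch}_n^{\rm dR})^{\rm rel}\in H^{2n-1}(\mathbf K^{\rm rel},\mathrm{dR}/F^n).$$

This is the recipe that Tamme uses for smooth $\mathcal O_K$-schemes. He compares it with Karoubi's original construction in [T2, Theorem 6.20].

**Proof of Theorem B.** Consider the commutative diagram
$$\begin{array}{ccccc}
F^n\mathrm{dR}&\xrightarrow{\ \mathrm{per}\ }&R\Gamma(-,\mathrm{Fil}^n)&\xleftarrow{\ \iota\ }&R\Gamma(-,\mathbb Q_p(n))\\
\downarrow&&\downarrow&&\downarrow\\
\mathrm{dR}&\longrightarrow&R\Gamma(-,\mathbb B_{\rm dR})&\longleftarrow&R\Gamma(-,\mathbb B_e(n)).
\end{array}$$
The three lower functors are disc-invariant, by Propositions 3.3 and 3.4. By (1), $\iota$ induces an equivalence on vertical fibres. By definition, $\exp[-1]$ is the map $\iota^{-1}\circ\mathrm{per}$ on vertical fibres, followed by the projection to $R\Gamma(-,\mathbb Q_p(n))$.

By (ii) and Proposition 4.3,
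$$\mathrm{per}(\mathrm{ch}_n^{\rm rel})=\big(\mathrm{per}\,\mathrm{ch}_n^{\rm dR}\big)^{\rm rel}=\big(\iota\,\mathrm{ch}_n^{\rm et}\big)^{\rm rel}=\iota\big((\mathrm{ch}_n^{\rm et})^{\rm rel}\big).$$
Apply $\iota^{-1}$, project, and use (i). This gives
$$\exp(\mathrm{ch}_n^{\rm rel})=\mathrm{ch}_n^{\rm et}|_{\mathbf K^{\rm rel}}\quad\text{in }H^{2n}(\mathbf K^{\rm rel},\mathbb Q_p(n)).\tag{6}$$
Evaluating at a Banach algebra and taking $\pi_i$ proves the theorem in that case.

Equation (6) is a homotopy between natural transformations on $\mathrm{Ban}$. So we may restrict it to the affinoid opens of a rigid space $X$ and sheafify. Pro-étale cohomology already satisfies descent. Taking global sections and then $\pi_i$ proves the theorem for $X$. ∎

## 6. Proper spaces and integral models

**Proof of Theorem C.** Put $\mathcal Q=\mathbb B_{\rm dR}/\mathbb B_{\rm dR}^+$ and $W=Rf_*\mathbb Q_p(n)$, where $f:X\to\operatorname{Spa}K$ is the structure map. The projection maps $W\otimes\mathcal F\to Rf_*\mathcal F(n)$ are compatible with the sequence (1). For $\mathcal F=\mathcal Q$ the projection map is an equivalence. This follows from (F5) by dévissage and passage to the filtered colimit.

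So the connecting map of (1) on $X$ is identified with
$$\delta:H^m(K,W\otimes\mathcal Q)\to H^{m+1}(K,W).$$
The period map in the theorem is the composite
$$H^m(X,\mathrm{dR}/F^n)\to H^m(K,W\otimes\mathcal Q)\to H^0(K,V\otimes\mathcal Q)=t_V.$$
For smooth $X$, it is the de Rham comparison isomorphism by (F4) and (F5).

Let $y\in H^m(K,W\otimes\mathcal Q)$ be the image of $\mathrm{ch}_n^{\rm rel}(x)$. By Theorem B, $\mathrm{ch}_n^{\rm et}(x)=\delta(y)$.

The cohomology sheaves of $W$ are local systems, so truncation of $W$ commutes with $\otimes\mathcal Q$. Hence $y$ lifts uniquely to $H^m(K,\tau_{\le m}W\otimes\mathcal Q)$. It follows that $\delta(y)$ lies in
$$H^{m+1}(K,\tau_{\le m}W)=\ker\big(H^{m+1}(X,\mathbb Q_p(n))\to H^{m+1}(X_C,\mathbb Q_p(n))\big).$$

The Hochschild–Serre map from this kernel to $H^1(K,V)$ is induced by $\tau_{\le m}W\to V[-m]$. Connecting maps are natural for this morphism. For $V[-m]$, the connecting map is $\exp_{\rm BK}$ up to the sign coming from the shift. This proves the formula. ∎

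The next lemma is a version of Calvo's theorem, as used in [T2].

**Lemma 6.1.** *Let $A_0$ be an open bounded subring of $A\in\mathrm{Ban}$. Let $\pi\in A_0$ satisfy $\pi^e\in pA_0^\times$ for some $e\geq 1$. Then $\mathbf K(A_0)\to\mathbf K^{\rm top}(A)$ factors naturally through $\mathbf K(A_0/\pi)$.*

*Proof.* Let $B_d\subset\bigcup_rA\langle\Delta^d\rangle_r$ be the ring of series with coefficients in $A_0$. Give $A$ the norm defined by the $\pi$-adic filtration of $A_0$.

Each element of $\pi B_d$ has norm less than $1$ on polydiscs of radius sufficiently close to $1$. So, by the geometric series, matrices in $1+\pi M_N(B_d)$ are invertible. Hence
$$\mathrm{GL}(B_\bullet)\to\mathrm{GL}(B_\bullet/\pi)$$
is surjective with kernel $1+\pi M_\infty(B_\bullet)$. As a simplicial set this kernel is a module over $\mathbb Z[\Delta^\bullet]$, so it is contractible. Thus $|B\mathrm{GL}(B_\bullet)|\simeq|B\mathrm{GL}(B_\bullet/\pi)|$.

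These two spaces have abelian fundamental group, because every elementary matrix is joined to $1$ by a $1$-simplex. The levelwise plus construction induces acyclic maps out of them, which are therefore equivalences. The required factorisation is
$$\mathbf K(A_0/\pi)\to|\mathbf K(B_\bullet/\pi)|\xleftarrow{\sim}|\mathbf K(B_\bullet)|\to\mathbf K^{\rm top}(A).\qquad∎$$

**Proof of Corollary D.** *Part 1.* Let $\pi$ be a uniformiser of $K$. Apply Lemma 6.1 to the $\pi$-adic completions of the affine opens of $\mathcal X$. Since $\mathcal X$ is proper, their generic fibres form an admissible cover of $X$. Sheafifying gives a map from the arrow $K(\mathcal X)\to K(\mathcal X_k)$, restricted to base-point components, to the arrow $\mathbf K(X)\to\mathbf K^{\rm top}(X)$. Take $\pi_i$ of the fibres.

*Part 2.* We claim that $K_j(\mathcal X_k)$ is torsion for $j\ge1$. After inverting $p$, the K-theory of $\mathbb F_p$-schemes agrees with homotopy K-theory, which is nil-invariant and satisfies excision [W, §IV.12]. The conductor square of the normalisation reduces the claim to finite fields and smooth projective curves over finite fields. Their positive K-groups are finite, by Quillen and Harder [W, IV.1.13, VI.6.1].

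Hence $K_i(\mathcal X,\mathcal X_k)_{\mathbb Q}\cong K_i(\mathcal X)_{\mathbb Q}$ for $i\geq1$. Define $b=\mathrm{per}\circ\mathrm{ch}_n^{\rm rel}$ through this isomorphism, and apply Theorem C.

*Part 3.* The ring $\mathcal O_L/p\subset\overline{\mathbb Z}_p/p$ is a filtered union of finite rings. So its positive K-groups are torsion. Lemma 6.1 gives
$$K_{2n-1}(\mathcal O_L)_{\mathbb Q}\cong K_{2n-1}(\mathcal O_L,(p))_{\mathbb Q}\to K_{2n-1}^{\rm rel}(L)_{\mathbb Q}.$$
Let $b$ be the composite of this map with $\mathrm{ch}_n^{\rm rel}$ and
$$\mathrm{per}:H^0(\mathrm{dR}(L)/F^n)\to(B_{\rm dR}^+/\mathrm{Fil}^n)^{G_L}.$$
The assertion is now Theorem B for the Banach algebra $L$. ∎
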